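# Critical orders, Hölder exponents and graph dimensions of continuous functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolwankar and Gangal proposed that the critical order of local fractional differentiability equals the Hölder exponent and fixes the dimension of the graph. These identities hold for the Weierstrass function but not in general. We find the relations that replace them. A critical order $\alpha$ and a pointwise Hölder exponent $h$ can be prescribed at every point if and only if $\alpha$ is lower semicontinuous, the sets $\{h\le a\}$ are $G_\delta$, and $\alpha\le h$ with equality on a dense set. The earlier theorem of Seuret and Lévy Véhel prescribes such a pair only outside an exceptional set. We also characterize all local Hausdorff dimensions of the graph that can accompany a given pair. For the box dimension we obtain an exact criterion in terms of a covering index. It gives the least box dimension compatible with a given set of singularities, which can be strictly larger than the classical multifractal bound.

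## 1 Introduction

The Weierstrass function entered analysis as a counterexample. Functions like it now serve as models of Brownian paths, turbulent signals and attractors, and several numbers are used to measure their irregularity near a point.

Let $f:[0,1]\to\mathbb R$ be continuous and let $0<y<1$. The *Hölder exponent* $h_f(y)$ is the supremum of the $a\ge0$ for which some polynomial $P$ satisfies
$$|f(x)-P(x)|=O(|x-y|^a)\qquad(x\to y).$$
Write $G_f(E)$ for the graph of $f$ over a set $E$. The *local Hausdorff dimension* and the *local box dimension* of the graph are
$$H_f(y)=\lim_{r\to0}\dim_H G_f([y-r,y+r]),\qquad D_f(y)=\lim_{r\to0}\overline{\dim}_B\, G_f([y-r,y+r]).$$
Box dimension always means upper box dimension below.

Kolwankar and Gangal [1, 2] added the *critical order* $\alpha_f(y)$, above which the local fractional derivative (LFD) ceases to exist. Their main assertions are that $\alpha_f=h_f$, and that a constant critical order $\alpha$ gives a graph of box dimension $2-\alpha$ [2, Theorem 5 and Corollary 1]. Kolwankar and Lévy Véhel [3] (see also [4]) showed that $\alpha_f$ is in fact the *local* Hölder exponent, which measures uniform regularity near $y$. For example, the chirp $|x-y|^\gamma\sin|x-y|^{-\beta}$ has Hölder exponent $\gamma$ and critical order $\gamma/(1+\beta)$ at $y$. This leaves the problem of finding the exact relation between $\alpha_f$, $h_f$ and the dimensions.

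The possible functions $h_f$ are the lower limits of sequences of nonnegative continuous functions [5, 6, 7]; see [8] for a survey. The work closest to ours is that of Seuret and Lévy Véhel [9]. They showed that the local exponent is lower semicontinuous and that, for uniformly Hölder functions, it agrees with $h_f$ on a dense set. They also prescribed both exponents outside a set of Hausdorff dimension zero. For the related pair of Hölder and chirp exponents, Jaffard [10] obtained prescription almost everywhere.

On the side of dimensions, Jin [11] bounded the Hausdorff dimension of the graph from above in terms of the level sets of $h_f$. Bounds of this form are known to be sharp for Hölder functions on $d$-sets [12]. In the other direction, if $h_f\le a$ on a set of Hausdorff dimension $\delta$, then the box dimension is at least $1+\delta-a$. This is the first-moment case of the usual multifractal inequality for oscillations; compare [13].

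We prove three results.

- Theorem 1 characterizes the triples $(\alpha_f,h_f,H_f)$. There is no exceptional set, and the exponents may take the values $0$ and $\infty$.
- Theorem 2 decides when $\alpha_f$ and $D_f$ can be prescribed everywhere together with an arbitrary upper bound on $h_f$.
- Theorem 3 gives the least box dimension of a function with $h_f\le a$ on a given set, and its sharp range in terms of the Hausdorff dimension of that set.

Sections 2 and 3 collect the facts we need about the LFD and about wavelet series. Sections 4, 5 and 6 contain the three theorems. Section 7 returns to the assertions of [2] and says what remains open.

## 2 Local fractional derivatives and uniform regularity

The Riemann–Liouville integral and derivative are
$$J^\nu u(t)=\frac1{\Gamma(\nu)}\int_0^t(t-s)^{\nu-1}u(s)\,ds,\qquad \frac{d^qu}{dt^q}=\frac{d^{N+1}}{dt^{N+1}}J^{N+1-q}u\quad(N<q<N+1).$$

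**Definition 1** [2, 4]. Let $N<q<N+1$. The LFD of order $q$ exists at $y$ if $f$ has $N$ derivatives at $y$ and both functions
$$u_\pm(t)=f(y\pm t)-\sum_{n=0}^N\frac{f^{(n)}(y)}{n!}(\pm t)^n$$
have derivatives $d^qu_\pm/dt^q$ for all small $t>0$, with finite limits as $t\to0$. The critical order $\alpha_f(y)$ is the supremum of the $p\ge0$ such that the LFD exists at $y$ for every non-integer $q\in(0,p)$.

For $N<a<N+1$, the class $C^a$ consists of the functions whose $N$th derivative is Hölder continuous of order $a-N$. The next lemma is the theorem of [3]. We include a proof because conventions vary.

**Lemma 1.** *The critical order $\alpha_f(y)$ is the supremum of the non-integer $a>0$ such that $f$ is $C^a$ near $y$. It is $0$ if there is no such $a$.*

*Proof.* Let $u$ be $u_+$ or $u_-$. Suppose that $f$ is $C^a$ near $y$ and $N<q<a<N+1$. Put $v=u^{(N)}$ and $\theta=q-N$. The derivatives of $u$ up to order $N$ vanish at $0$, so Marchaud's formula for Hölder functions [14, §13] gives
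$$\frac{d^qu}{dt^q}=\frac1{\Gamma(1-\theta)}\left(\frac{v(t)}{t^\theta}+\theta\int_0^t\frac{v(t)-v(s)}{(t-s)^{1+\theta}}\,ds\right)=O(t^{a-q}).$$
Thus the LFD of order $q$ exists and is zero.

Conversely, suppose that the LFD of order $q$ exists. Then $g=d^qu/dt^q$ is bounded near $0$. Hence $J^{N+1-q}u=P+J^{N+1}g$ there, where $P$ is a polynomial of degree at most $N$. Since $u(t)=O(t^N)$, the left side is $o(t^N)$, and so $P=0$. Fractional integration is injective, which gives $u=J^qg$. This function is $C^q$, and its derivatives up to order $N$ vanish at $0$. Joining the two sides shows that $f$ is $C^q$ near $y$. ∎

In particular, $\alpha_f$ is lower semicontinuous and $\alpha_f\le h_f$. We also need the classical converse of Taylor's theorem.

**Lemma 2.** *Let $N<a<N+1$ and let $U$ be an open interval. Suppose that each $y\in U$ has a polynomial $P_y$ of degree at most $N$ with $|f(x)-P_y(x)|\le C|x-y|^a$ on $U$, where $C$ is independent of $y$. Then $f$ is $C^a$ on $U$.*

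*Proof.* Between $y$ and $z$ we have $|P_y-P_z|\le2C|y-z|^a$. By rescaling and equivalence of norms on polynomials,
$$|P_y^{(r)}(z)-P_z^{(r)}(z)|\le C'|y-z|^{a-r}\qquad(0\le r\le N).$$
So the functions $p_r(y)=P_y^{(r)}(y)$ satisfy $p_0=f$ and $p_r'=p_{r+1}$ for $r<N$, and $p_N$ is Hölder of order $a-N$. ∎

Let $\mathcal I_n$ be the family of dyadic intervals $[k2^{-n},(k+1)2^{-n})$ in $[0,1)$. We call $n$ their *generation*. For a compact interval $Q$, let $\Omega_n(Q)$ be the sum of the oscillations of $f$ on the sets $\bar I\cap Q$, $I\in\mathcal I_n$. Counting squares column by column [15, Chapter 11] gives, for $b\ge0$,
$$\overline{\dim}_BG_f(Q)<1+b\ \Longrightarrow\ \Omega_n(Q)=O(2^{bn})\ \Longrightarrow\ \overline{\dim}_BG_f(Q)\le1+b.\tag{1}$$
With Lemma 1 this yields
$$1\le D_f\le\max(1,2-\alpha_f).\tag{2}$$

## 3 Regularity of wavelet series

Let $\psi$ be Meyer's wavelet [16]. It is a real Schwartz function whose moments all vanish, and the functions $2^{m/2}\psi(2^mx-k)$ are orthonormal. Its Fourier transform is supported in $2\pi/3\le|\omega|\le8\pi/3$, and $|\hat\psi(4\pi/3)|=1$.

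For $I=[k2^{-m},(k+1)2^{-m})$ put $\psi_I(x)=\psi(2^mx-k)$. Then
$$|\psi_I^{(r)}(x)|\le C_{r,p}\,2^{mr}\bigl(1+2^m\operatorname{dist}(x,I)\bigr)^{-p}\qquad\text{for all }r,p.\tag{3}$$
All our examples have the form
$$f=\sum_{m\ge1}m^{-3}f_m,\qquad f_m=\sum_{I\in\mathcal I_m}c_I\psi_I,\qquad0\le c_I\le1.\tag{4}$$
By (3), the $f_m$ are bounded by an absolute constant. The series therefore converges uniformly in $x\in\mathbb R$ and in the coefficients.

Put $\rho(y,I)=|I|+\operatorname{dist}(y,I)$. The phrase "for $I$ close to $y$" means for all $I$ contained in some neighbourhood of $y$. We call $I$ *$a$-large* if $c_I\ge\frac12|I|^a$. An empty maximum is $0$. The following estimates are variants of standard wavelet criteria [6, 13, 16].

**Lemma 3.** *Let $f$ be given by (4), and let $a,b\ge0$.*

*(a) If $c_I\le C\rho(y,I)^a$ for $I$ close to $y$, then $h_f(y)\ge a$.*

*(b) If $c_I\le|I|^a$ for $I$ close to $y$, then $\alpha_f(y)\ge a$.*

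*(c) Suppose that $U$ is an open interval containing $y$ and*
$$\sum_{I\in\mathcal I_n}\max\{c_{I'}:I'\in\mathcal I_m,\ I'\subset I\cap U\}\le Cm\,2^{bn}\qquad(n\le m).\tag{5}$$
*Then $D_f(y)\le1+b$. If $U=\mathbb R$, then $G_f([0,1])$ has box dimension at most $1+b$.*

*(d) If $y$ lies in infinitely many $a$-large intervals, then $h_f(y)\le a$.*

*(e) If every neighbourhood of $y$ contains an $a$-large interval, then $\alpha_f(y)\le a$.*

*(f) Suppose that $a<1$ and that every neighbourhood of $y$ contains at least $2^m/m$ $a$-large intervals of $\mathcal I_m$ for infinitely many $m$. Then $D_f(y)\ge2-a$.*

*Proof.* (a) We may assume $N<a<N+1$. After enlarging $C$, the hypothesis holds for all $I$. For $I\in\mathcal I_m$,
$$\rho(y,I)\le(2^{-m}+|x-y|)\bigl(1+2^m\operatorname{dist}(x,I)\bigr).$$
Hence (3) gives $|f_m^{(r)}(x)|\le C2^{mr}(2^{-m}+|x-y|)^a$ for $r\le N+1$.

Let $P_m$ be the Taylor polynomial of degree $N$ of $f_m$ at $y$, and put $t=|x-y|$. If $t\le2^{-m}$, then $|f_m(x)-P_m(x)|\le Ct^{N+1}2^{m(N+1-a)}\le Ct^a$. If $t>2^{-m}$, then $|f_m(x)|$ and $|P_m(x)|$ are each at most $Ct^a$. So the polynomial $P=\sum m^{-3}P_m$ satisfies $|f(x)-P(x)|\le Ct^a$.

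(b) The hypothesis of (a) holds for all $I$, with one constant, at all points of a neighbourhood of $y$. The estimate just proved is then uniform there. Apply Lemmas 2 and 1.

(c) By (b), the terms with $I'\not\subset U$ sum to a function that is $C^1$ near $y$. By (1) we may discard them.

For $m\le n$, the total variation of $f_m$ is at most $C\sum_{I\in\mathcal I_m}c_I\le Cm2^{bn}$. For $m>n$, denote the maximum in (5) by $\gamma_I$. By (3), for $I_0\in\mathcal I_n$,
$$\sup_{I_0}|f_m|\le C\sum_{I\in\mathcal I_n}\gamma_I\bigl(1+2^n\operatorname{dist}(I_0,I)\bigr)^{-2}.$$
The sum of these bounds over $I_0$ is again at most $Cm2^{bn}$. Summing with the weights $m^{-3}$ gives $\Omega_n([0,1])=O(2^{bn})$, and (1) applies.

(d), (e) Suppose that $z\in I\in\mathcal I_m$ and $|f(x)-P(x)|\le C|x-z|^b$ on $\mathbb R$. By orthonormality and the vanishing moments,
$$m^{-3}c_I=2^m\int(f-P)\psi_I\le C'2^{-mb}.$$
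If $b>a$ and $m$ is large, $I$ is therefore not $a$-large. Since $f$ is bounded, a local estimate with $\deg P\le b$ extends to $\mathbb R$. It is available with $z=y$ when $b<h_f(y)$. It is available uniformly for $z$ near $y$ when $b<\alpha_f(y)$.

(f) Suppose that $D_f(y)<1+b$ with $0<b<1-a$. Choose an interval $Q$ around $y$ with $\Omega_m(Q)=O(2^{bm})$. Let $\omega_k$ be the oscillation of $f$ on $[k2^{-m},(k+1)2^{-m}]$. Subtracting $f(k2^{-m})$ in the integral for the $k$th coefficient and using (3), we get
$$m^{-3}c_I\le C\sum_{i\in\mathbb Z}\omega_{k+i}(1+|i|)^{-3}.$$
Sum this over the $I$ in a fixed smaller neighbourhood of $y$. The oscillations over intervals inside $Q$ contribute $O(2^{bm})$. For the others $|i|$ is at least a constant times $2^m$, so they contribute $O(1)$. Thus $\sum c_I=O(m^32^{bm})$. The hypothesis gives $\sum c_I\ge2^{(1-a)m}/(2m)$ infinitely often, a contradiction. ∎

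**Lemma 4.** *There are $R,\gamma>0$ such that, whenever $|u-u'|\ge2R$, some integer $k$ satisfies $|u-k|\le R$ and $|\psi(u-k)-\psi(u'-k)|\ge\gamma$.*

*Proof.* Poisson's formula reads
$$\sum_k\psi(u+k)e^{-ik\omega}=\sum_l\hat\psi(\omega+2\pi l)e^{iu(\omega+2\pi l)}.$$
At $\omega=4\pi/3$ only the term $l=0$ survives. Hence $\sum_k|\psi(u-k)|\ge1$ for all $u$. By the decay of $\psi$, there are $R_0,\gamma>0$, independent of $u$, such that $|\psi(u-k)|\ge2\gamma$ for some $k$ with $|u-k|\le R_0$. Take $R\ge R_0$ so large that $|\psi|\le\gamma$ outside $(-R,R)$. ∎

## 4 Relation between critical order, Hölder exponent and Hausdorff dimension

For a function $h$ and a set $E\subset(0,1)$, put
$$S(h,E)=\sup_{0\le a\le1}\Bigl(1-a+\dim_H\{y\in E:h(y)\le a\}\Bigr).$$
We use $\dim_H\emptyset=0$, so that $S\ge1$.

**Theorem 1.** *Let $\alpha,h:(0,1)\to[0,\infty]$ and $H:(0,1)\to[1,2]$. There is a continuous $f$ with $\alpha_f=\alpha$, $h_f=h$ and $H_f=H$ at every point if and only if the following conditions hold.*

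*(A1) $\alpha$ is lower semicontinuous, $H$ is upper semicontinuous, and every set $\{h\le a\}$ is a $G_\delta$.*

*(A2) $\alpha\le h$, with equality on a dense set.*

*(A3) For every open interval $U\subset(0,1)$ and every $t>1$, the set $E=\{y\in U:H(y)>t\}$ is empty or satisfies $S(h,E)>t$.*

*When they hold, $f$ can be chosen so that also $D_f=\max(1,2-\alpha)$.*

**Corollary 1.** *A pair $(\alpha,h)$ equals $(\alpha_f,h_f)$ for some continuous $f$ if and only if $\alpha$ is lower semicontinuous, the sets $\{h\le a\}$ are $G_\delta$, and $\alpha\le h$ with equality on a dense set. The Hausdorff dimensions of the graphs of these functions fill exactly the interval $[1,S(h,(0,1))]$.*

For example, some function has critical order $1/2$ everywhere, while its Hölder exponent is $1/2$ at every Liouville number and $\infty$ at every other point.

### 4.1 Necessity of the conditions

The semicontinuity of $\alpha_f$ and $H_f$ is clear. For a non-integer rational $b>0$ and $n\ge1$, let $Z_{b,n}$ be the set of $y$ such that $|f(x)-P(x)|\le n|x-y|^b$ on $[0,1]$ for some polynomial $P$ of degree less than $b$ with coefficients bounded by $n$. By compactness, $Z_{b,n}$ is closed in $(0,1)$. Therefore
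$$\{h_f>a\}=\bigcup_{b>a}\bigcup_nZ_{b,n}$$
is an $F_\sigma$. This proves (A1).

If $\alpha_f(y)<b<h_f(y)$, then $y$ lies in some $Z_{b,n}$, and by Lemma 2 it is not an interior point. So $\{\alpha_f<h_f\}$ is covered by the boundaries of countably many closed sets. Baire's theorem gives (A2).

For (A3) we use a form of Jin's bound [11].

**Lemma 5.** *$\dim_HG_f(E)\le S(h_f,E)$ for every $E\subset(0,1)$.*

*Proof.* Let $\varepsilon=1/p$ with $p$ a positive integer. Put $E_i=\{y\in E:(i-1)\varepsilon\le h_f(y)\le i\varepsilon\}$ for $1\le i\le p$, and $E_{p+1}=\{y\in E:h_f(y)\ge1\}$.

Let $\theta=\max(0,(i-2)\varepsilon)$. The set $E_i$ is a countable union of sets on which $f$ is Hölder of order $\theta$. The graph over a piece of diameter $r$ of such a set is covered by $O(r^{\theta-1})$ squares of side $r$. Hence
$$\dim_HG_f(E_i)\le\dim_HE_i+1-\theta\le S(h_f,E)+2\varepsilon.$$
Let $p\to\infty$. ∎

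Now let $T$ be a monotone set function that is *countably stable*, meaning that $T(\bigcup E_i)=\sup T(E_i)$. Put $\tau(y)=\lim_{r\to0}T((y-r,y+r))$. For each $\varepsilon>0$, the set $\{\tau\le t\}$ is covered by countably many intervals with $T<t+\varepsilon$. So $T(\{\tau\le t\})\le t$. It follows that, for open $U$,
$$U\cap\{\tau>t\}\ne\emptyset\ \Longrightarrow\ T(U\cap\{\tau>t\})>t.\tag{6}$$
Taking $T(E)=\dim_HG_f(E)$ and using Lemma 5 gives (A3).

### 4.2 Prescribing the two exponents

Assume (A1)–(A3). We say that a family of coefficients is *admissible* if the following holds for every $y$ and every rational $a>0$:

- the hypothesis of Lemma 3(a) is satisfied when $a<h(y)$;
- the hypothesis of Lemma 3(b) is satisfied when $a<\alpha(y)$.

The maximum of two admissible families is admissible, and so is any smaller family.

**Lemma 6.** *For every infinite set $M$ of positive integers there is an admissible family $c^0$, supported on the generations in $M$, with the following property. If $c$ is admissible and $\frac12c^0\le c\le1$, then the function (4) satisfies $\alpha_f=\alpha$, $h_f=h$ and $D_f=\max(1,2-\alpha)$.*

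The idea is to let oscillations accumulate on the set $\{\alpha<h\}$ with amplitudes that vanish there to infinite order. They lower the critical order without affecting the Hölder exponent on that set.

*Proof.* Let $(a_k)$ be a sequence of positive rationals in which each occurs infinitely often. The set
$$\{\alpha<h\}=\bigcup_{b\in\mathbb Q}\{\alpha\le b<h\}$$
is an $F_\sigma$, and by (A2) it has empty interior. So there are nowhere dense compact sets $F_k\subset(0,1)$, possibly empty and independent of $M$, such that
$$\{h>\max(\alpha,a)\}=\bigcup_{k:\,a_k=a}F_k\qquad\text{for each rational }a>0.\tag{7}$$
Put $L_k=\{\alpha\le a_k\}$ and
$$V_k=\{x\in(0,1):\operatorname{dist}(x,L_k)<1/k\}\setminus\bigcup_{i\le k,\ a_i\ge a_k}F_i.$$
This set is open. The removed set is nowhere dense, and $h>a_k$ on it. Hence
$$\{h\le a_k\}\subset L_k\cap V_k,\qquad L_k\subset\overline{V_k}.\tag{8}$$

Call a dyadic interval $I$ *$k$-deep* if its generation belongs to $M$ and is at least $k$, and
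$$\eta:=\operatorname{dist}(I,\mathbb R\setminus V_k)>0,\qquad|I|^{a_k}\le e^{-1/\eta}.$$
Given a compact subset of $V_k$, all intervals that meet it and have sufficiently large generation in $M$ are $k$-deep.

Let $\mathcal W_k$ consist of intervals of two kinds.

1. Take all maximal $k$-deep intervals that meet $L_k$.
2. By (8), choose finitely many nondegenerate compact intervals in $V_k$ such that $(y-1/k,y+1/k)$ contains one of them for every $y\in L_k$. Choose $m\in M$ so large that each contains at least $2^m/m$ intervals of $\mathcal I_m$, all of them $k$-deep. Take all these dyadic intervals.

We claim that
$$\text{if }y\in V_k\text{ or }y\notin L_k,\text{ some neighbourhood of }y\text{ contains no member of }\mathcal W_k.\tag{9}$$
There are only finitely many intervals of the second kind, so consider the first. If $y\notin L_k$, use the fact that $L_k$ is closed in $(0,1)$. If $y\in V_k$, then for some $m$ all intervals of $\mathcal I_m$ meeting a neighbourhood of $y$ are $k$-deep. No shorter interval in that neighbourhood is maximal. This proves (9).

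Define
$$c^0_I=\max\{|I|^{a_k}:I\in\mathcal W_k\}.$$
To check admissibility at $y$ for the exponent $a$, only the indices with $a_k<a$ need attention.

Suppose first that $a<\alpha(y)$. All the corresponding $L_k$ lie in $\{\alpha\le a\}$, which has positive distance from $y$. So some neighbourhood of $y$ meets only finitely many of the corresponding $V_k$, and (9) applies to each of these. Thus $c^0_I\le|I|^a$ for $I$ close to $y$. This gives both required bounds.

Suppose next that $\alpha(y)\le a<h(y)$. By (7), $y\in F_i$ for some $i$ with $a_i=a$. So $y\in V_k$ for only finitely many $k$ with $a_k<a$, and (9) disposes of those. If $y\notin V_k$ and $I\in\mathcal W_k$, then
$$|I|^{a_k}\le e^{-1/\rho(y,I)}\le C_a\,\rho(y,I)^a,$$
with $C_a$ independent of $k$. Hence $c^0$ is admissible.

Now let $c$ be as in the statement. Lemma 3(a),(b) gives $h_f\ge h$ and $\alpha_f\ge\alpha$. Let $a>0$ be rational, and let $k\to\infty$ through the indices with $a_k=a$.

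If $h(y)\le a$, then by (8) the point $y$ lies in an interval of the first kind in $\mathcal W_k$. This interval is $a$-large and has generation at least $k$. Lemma 3(d) gives $h_f(y)\le a$.

If $\alpha(y)\le a$, we use the intervals of the second kind. Lemma 3(e) gives $\alpha_f(y)\le a$. When $a<1$, Lemma 3(f) gives $D_f(y)\ge2-a$. Together with (2), this proves the lemma. ∎

### 4.3 The construction

List the pairs $(U_l,t_l)$ in which $U_l\subset(0,1)$ is an open interval with rational endpoints, $t_l>1$ is rational, and $H>t_l$ somewhere in $U_l$. By (A3), for some $a\in[0,1]$ the Borel set
$$\{y\in U_l:H(y)>t_l,\ h(y)\le a\}$$
has Hausdorff dimension greater than $t_l-1+a$. The dimension of a Borel set is the supremum of the dimensions of its compact subsets [15, Chapter 4]. So we can choose a compact subset $K_l$ whose dimension also exceeds $t_l-1+a$. Put $b_l=\dim_HK_l+1-t_l$. Then
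$$0<b_l<1,\qquad h<b_l\ \text{ and }\ H>t_l\ \text{ on }K_l.\tag{10}$$

With $R$ from Lemma 4, define
$$e^l_I=\begin{cases}|I|^{b_l}&\text{if }\operatorname{dist}(I,K_l)\le R|I|,\\0&\text{otherwise.}\end{cases}$$
If $H\equiv1$, the list is empty. In that case take $e^l=0$ for all $l$ and omit all references to $K_l$.

Let $Q_1,Q_2,\dots$ be the nondegenerate compact intervals in $(0,1)$ with rational endpoints, and put $s_p=\max_{Q_p}H$. We choose $m_1<m_2<\cdots$ inductively, subject to two requirements.

*First requirement.* If $i\le l$, $a_i\ge b_l$ and $F_i\ne\emptyset$, then $\eta=\operatorname{dist}(K_l,F_i)$ is positive by (7) and (10). For each such $i$ we require
$$R2^{-m_l}\le\eta/2,\qquad2^{-m_lb_l}\le e^{-1/\eta}.\tag{11}$$

*Second requirement.* Once $m_l$ is fixed, let $X_l$ be the set of functions (4) whose coefficients satisfy $c_I\le\max_{i\le l}e^i_I$ in all generations above $m_l$. It is compact in $C[0,1]$, being a continuous image of a product of compact intervals.

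For $g\in X_l$, Lemma 3(a) shows that $\{h_g\le a\}$ lies in the union of the $K_i$ with $i\le l$ and $b_i\le a$. If such a $K_i$ meets $Q_p$, then $1-a+\dim_HK_i\le t_i<s_p$. So Lemma 5 gives $\dim_HG_g(Q_p)\le s_p$. In terms of Hausdorff content, this implies
$$\mathcal H_\infty^{\,s_p+1/l}\bigl(G_g(Q_p)\bigr)<1/l\qquad(p\le l).\tag{12}$$

Condition (12) defines an open subset of $C[0,1]$, because an open cover of a compact graph also covers all nearby graphs. It therefore holds for every $g$ within some distance $\varepsilon_l>0$ of $X_l$. We require $m_{l+1}$ to be so large that, in any series (4), the terms of generation at least $m_{l+1}$ have a sum of uniform norm less than $\varepsilon_l$.

Finally, take $c^0$ from Lemma 6 with $M=\{m_1,m_2,\dots\}$. Let the $\xi_I$ be independent random variables, uniform on $[\frac12,1]$. Define $f$ by (4) with
$$c_I=\xi_I\max\Bigl(c^0_I,\ \max_{l:\,m_l\le m}e^l_I\Bigr),\qquad I\in\mathcal I_m.$$

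We check that this family is admissible at $y$ for the exponent $a$. Only the terms $e^l$ with $b_l<a$ need attention.

If $a<\alpha(y)$, the corresponding $K_l$ all lie in $\{\alpha\le a\}$. These terms therefore all vanish for $I$ close to $y$.

If $\alpha(y)\le a<h(y)$, choose $i$ with $a_i=a$ and $y\in F_i$. The finitely many terms with $l<i$ vanish for $I$ close to $y$, because $y\notin K_l$. For $l\ge i$, a nonzero term of generation at least $m_l$ has $\rho(y,I)\ge\eta/2$ by (11). Hence
$$e^l_I\le e^{-1/\eta}\le e^{-1/(2\rho(y,I))}\le C_a\,\rho(y,I)^a.$$

Lemma 6 now gives $\alpha_f=\alpha$, $h_f=h$ and $D_f=\max(1,2-\alpha)$ for every choice of the $\xi_I$.

### 4.4 Upper bound on the dimension

The part of $f$ made up of the generations below $m_{l+1}$ belongs to $X_l$. So $f$ satisfies (12) for every $l$. It follows that $\dim_HG_f(Q_p)\le s_p$ for every $p$. Since $H$ is upper semicontinuous, $H_f\le H$.

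### 4.5 Lower bound on the dimension

We use the potential method for random series, as in Hunt [17]. Fix $l$, and fix $s>1$ and $\varepsilon>0$ with $s+\varepsilon<t_l$.

Let $x,x'\in K_l$ be at a small distance $r>0$, and choose $m$ with $2R\le2^mr<4R$. For small $r$ we have $m\ge m_l$, and Lemma 4 supplies an $I\in\mathcal I_m$ with
$$\operatorname{dist}(x,I)\le R|I|,\qquad|\psi_I(x)-\psi_I(x')|\ge\gamma.$$
Thus $f(x)-f(x')=\lambda\xi_I+Y$, where $Y$ is independent of $\xi_I$ and $\lambda$ is a number with $|\lambda|\ge\gamma m^{-3}2^{-mb_l}$. The increment therefore has a density bounded by $Cr^{-b_l-\varepsilon}$, and
$$\mathbb E\bigl(r^2+|f(x)-f(x')|^2\bigr)^{-s/2}\le Cr^{-b_l-\varepsilon}\int_{\mathbb R}(r^2+v^2)^{-s/2}dv\le C'r^{-(s-1+b_l+\varepsilon)}.$$
For $r$ bounded away from zero the final bound is trivial.

The exponent $s-1+b_l+\varepsilon$ is less than $\dim_HK_l$. So $K_l$ carries a probability measure with finite energy of that order [15, Chapter 4]. Its lift to the graph has finite $s$-energy almost surely, and then $\dim_HG_f(K_l)\ge s$.

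Hence, almost surely, $\dim_HG_f(K_l)\ge t_l$ for all $l$. If $1<t<H(y)$ and $t$ is rational, every neighbourhood of $y$ contains some $U_l$ with $t_l=t$. So $H_f\ge H$, and Theorem 1 is proved. ∎

*Proof of Corollary 1.* The function $H\equiv1$ satisfies (A3), which gives the first assertion. By Lemma 5, the dimension of the graph is at most $S(h,(0,1))$.

Let $1\le s\le S(h,(0,1))$. The set function $T=S(h,\cdot)$ is countably stable. Let $\tau$ be its local version, as in (6). Then $H=\min(s,\tau)$ is upper semicontinuous, satisfies (A3) by (6), and has supremum $s$. The function given by Theorem 1 has a graph of dimension $s$. ∎

## 5 Critical order and box dimension

A large oscillation on a short interval also contributes to the box count at every coarser scale. We therefore need coverings that are controlled at all coarser scales at once. Let $N_n(A)$ be the number of intervals of $\mathcal I_n$ that meet $A$.

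**Definition 2.** Let $E\subset(0,1)$ and $0\le b\le1$. The index $\Delta_b(E)$ is the infimum of the $a>0$ for which there are sets $A_1,A_2,\dots\subset[0,1)$ such that each point of $E$ lies in infinitely many $A_m$, and
$$N_n(A_m)\le2^{bn+am}\qquad(0\le n\le m).\tag{13}$$

Finitely many $A_m$ may be discarded, so a factor $Cm$ on the right of (13) does not change the infimum. Given sequences $(A^i_m)_m$ for sets $E_i$, the sets $\bigcup_{i\le m}A^i_m$ then show that $\Delta_b$ is countably stable. Directly from (13),
$$\Delta_b\le1-b,\qquad\Delta_{b'}\le\Delta_b\le\Delta_{b'}+b'-b\quad(b\le b').\tag{14}$$

**Theorem 2.** *Let $\alpha,h:(0,1)\to[0,\infty]$ and $D:(0,1)\to[1,2]$. There is a continuous $f$ with $\alpha_f=\alpha$, $D_f=D$ and $h_f\le h$ at every point if and only if the following conditions hold.*

*(B1) $\alpha$ is lower semicontinuous and $D$ is upper semicontinuous.*

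*(B2) $\alpha\le h$ and $D\le\max(1,2-\alpha)$.*

*(B3) $\Delta_b(\{h\le a,\ D\le1+b\})\le a$ for all $0\le a<\infty$ and $0\le b\le1$.*

Taking $h\equiv\infty$ gives the following.

**Corollary 2.** *Semicontinuity and the inequalities (2) are the only restrictions on the pair $(\alpha_f,D_f)$.*

### 5.1 Necessity of the conditions

Only (B3) needs proof. Let $E=\{h_f\le a,\ D_f\le1+b\}$, which contains the set in (B3), and fix $\varepsilon>0$. By countable stability it suffices to treat $E\cap Q'$, where $Q'$ is a compact interval in the interior of an interval $Q$ with $\Omega_n(Q)=O(2^{(b+\varepsilon)n})$.

Let $A_m$ be the set of $y\in Q'$ such that $f$ oscillates by at least $2^{-(a+\varepsilon)m}$ on $[y-2^{-m},y+2^{-m}]\cap[0,1]$. A point of $Q'$ that lies in only finitely many $A_m$ has $h_f\ge a+\varepsilon$. So every point of $E\cap Q'$ lies in infinitely many.

Suppose that $n\le m$ and that $I\in\mathcal I_n$ meets $A_m$. For large $n$, the interval $I$ and its two neighbours lie in $Q$, and their oscillations add up to at least $2^{-(a+\varepsilon)m}$. Hence
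$$N_n(A_m)\le3\cdot2^{(a+\varepsilon)m}\,\Omega_n(Q)\le C\,2^{bn+(a+2\varepsilon)m}.$$
Enlarging $C$ covers the remaining $n$. Thus $\Delta_b(E)\le a+2\varepsilon$, and (B3) follows.

### 5.2 Sufficiency of the conditions

Let $(a_i,b_i)$ list each pair of rationals $a\ge0$, $0\le b\le1$ infinitely often. Put $E_i=\{h\le a_i,\ D\le1+b_i\}$. By (B3) there are sets $A^i_m\subset E_i$ that cover each point of $E_i$ infinitely often and satisfy
$$N_n(A^i_m)\le2^{b_in+(a_i+1/i)m}\qquad(n\le m).$$

For $I\in\mathcal I_m$, put
$$I^*=\{x\in(0,1):\operatorname{dist}(x,I)\le1/m\},\qquad\alpha_I=\inf_{I^*}\alpha,\qquad\beta_I=\sup_{I^*}D-1.$$
Let $c_I$ be the largest of the following numbers that apply, where $|I|^\infty=0$ and $x_+=\max(x,0)$:

1. $|I|^{\alpha_I}$, if $I$ contains a multiple of $1/m$;
2. $|I|^{1-\beta_I}$, if $\beta_I>0$;
3. $|I|^{a_i+1/i+(b_i-\beta_I)_+}$, for each $i\le m$ such that $I$ meets $A^i_m$.

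Define $f$ by (4).

*Critical order.* Let $0\le a<\alpha(y)$. For $I$ close to $y$ we have $\alpha>a$ on $I^*$. Then $\alpha_I\ge a$. By (B2), $\beta_I>0$ implies $\beta_I\le1-a$, and $I\cap E_i\ne\emptyset$ implies $a_i>a$. So $c_I\le|I|^a$, and $\alpha_f(y)\ge a$ by Lemma 3(b).

Conversely, let $\alpha(y)<\infty$. For each $m$, the interval of $\mathcal I_m$ containing $\lfloor my\rfloor/m$ is $\alpha(y)$-large. Lemma 3(e) gives $\alpha_f(y)\le\alpha(y)$.

*Box dimension.* Let $D(y)<1+b\le2$. For $I$ close to $y$ we have $\beta_I\le b$. The first rule contributes at most $m$ to the sum in (5). The second contributes at most $2^n2^{-(1-b)m}\le2^{bn}$. For each $i\le m$, the third contributes at most
$$2^{b_in-(b_i-b)_+m}\le2^{bn}.$$
Lemma 3(c) gives $D_f\le D$.

Conversely, let $D(y)>1$. Every interval of $\mathcal I_m$ inside $(y-1/m,y+1/m)$ is $(2-D(y))$-large. Lemma 3(f) gives $D_f(y)\ge D(y)$.

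*Hölder exponent.* Let $h(y)<\infty$ and $\varepsilon>0$. Choose $i>1/\varepsilon$ with
$$h(y)\le a_i<h(y)+\varepsilon,\qquad D(y)\le1+b_i<D(y)+\varepsilon.$$
Then $y\in A^i_m$ for infinitely many $m\ge i$. For these $m$, the interval of $\mathcal I_m$ containing $y$ has $\beta_I\ge D(y)-1$, so it is $(h(y)+3\varepsilon)$-large. Lemma 3(d) gives $h_f\le h$. This proves Theorem 2. ∎

## 6 Multifractal functions

A multifractal function has singularities of a given strength on a fractal set. We now determine how much box dimension this forces. For $E\subset(0,1)$ and $0<a<1$, put
$$B(E,a)=\inf\bigl\{\overline{\dim}_BG_f([0,1]):f\text{ continuous},\ h_f\le a\text{ on }E\bigr\}.$$

**Theorem 3.** *The infimum is attained, and*
$$B(E,a)=1+\min\{b:\Delta_b(E)\le a\}.\tag{15}$$
*Let $\delta=\dim_HE$. If $\delta\le a$, then $B(E,a)=1$. If $\delta>a$, then*
$$1+\delta-a\ \le\ B(E,a)\ \le\ 2-\frac a2-\sqrt{\frac{a^2}4+\frac{a(1-\delta)}\delta}.\tag{16}$$
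*The first inequality is an equality whenever $E$ has packing dimension $\delta$. For each $0<\delta<1$ there is a compact set of Hausdorff dimension $\delta$ for which the second is an equality for all $a<\delta$.*

*Proof.* By (14), the minimum $b$ in (15) exists and is at most $1-a$. The necessity of (B3) gives $B(E,a)\ge1+b$.

For the converse, take $\alpha\equiv a$ and $D\equiv1+b$, and let $h$ equal $a$ on $E$ and $\infty$ elsewhere. Conditions (B1)–(B3) hold. Since $D$ is constant, the coefficients of Section 5.2 satisfy (5) with $U=\mathbb R$. The whole graph then has box dimension at most $1+b$. This proves (15).

*Bounds on the index.* We show that, for $0\le b<1$,
$$\delta-b\le\Delta_b(E)\le\min\left\{(\dim_PE-b)_+,\ \frac{\delta(1-b)^2}{1-\delta b}\right\}.\tag{17}$$

Taking $n=m$ in (13) shows that $\delta\le a+b$ for every $a$ allowed in Definition 2. This is the lower bound.

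If $d>\dim_PE$, then $E$ is a countable union of sets with $N_n\le C2^{dn}$. For each of these, take every $A_m$ to be the set itself. This gives the first upper bound.

The second upper bound follows from (14) when $\delta=1$. Otherwise let $\delta<d<1$. For each $p\ge1$, cover $E$ by dyadic intervals with $\sum|I|^d<2^{-p}$. Let $Y_j$ be the union of all intervals of generation $j$ in these covers. There are at most $2^{dj}$ of them, and each point of $E$ lies in infinitely many $Y_j$.

Put $\kappa=(1-db)/(1-b)\ge1$. Let $A_m=Y_j$ when $m=\lceil\kappa j\rceil$, and let the other $A_m$ be empty. Then
$$\log_2N_n(Y_j)\le\begin{cases}\min(n,dj),&n\le j,\\ n-(1-d)j,&j\le n\le m.\end{cases}$$
In both cases
$$\log_2N_n(Y_j)-bn\le d(1-b)j+1\le\frac{d(1-b)^2}{1-db}\,m+1.$$
Letting $d\to\delta$ proves (17).

For $\delta>0$, the function $b\mapsto\delta(1-b)^2/(1-\delta b)$ decreases strictly from $\delta$ to $0$. It takes the value $a<\delta$ when $1+b$ equals the right side of (16). So (15) and (17) give all the assertions except the last.

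*The extremal set.* Choose integers $j_k$ with $\delta j_1\ge1$, $\delta j_{k+1}>j_k$ and $j_{k+1}/j_k\to\infty$. Let $K$ be the compact set of numbers whose binary digits satisfy $x_1=1$, and $x_i=0$ whenever $\delta j_k<i\le j_k$ for some $k$.

Let $\phi(n)$ be the number of free digits among the first $n$. Since $\phi(j_k)\le\delta j_k$, we have $\dim_HK\le\delta$. Choosing the free digits by fair coin tosses defines a probability measure $\mu$ on $K$ with $\mu(I)\le2^{-\phi(n)}$ for $I\in\mathcal I_n$.

Let $\delta j_k\le m<\delta j_{k+1}$. Testing $n=\lfloor\delta j_k\rfloor$ and $n=m$, and using $j_{k-1}=o(m)$, we find
$$\max_{n\le m}(\phi(n)-bn)\ge\max\{\delta(1-b)j_k,\ (1-b)m-(1-\delta)j_k\}-o(m).$$
Average the two entries with weights $(1-\delta)/(1-\delta b)$ and $\delta(1-b)/(1-\delta b)$. The terms in $j_k$ cancel, leaving
$$\max_{n\le m}(\phi(n)-bn)\ge a_0m-o(m),\qquad a_0=\frac{\delta(1-b)^2}{1-\delta b}.$$

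If sets $A_m$ satisfy (13) with some $a<a_0$, then
$$\mu(A_m)\le\min_{n\le m}N_n(A_m)2^{-\phi(n)}\le2^{-(a_0-a)m+o(m)},$$
where $\mu$ is understood as an outer measure. By the Borel–Cantelli lemma, these sets cannot cover every point of $K$ infinitely often. Hence $\Delta_b(K)\ge a_0$.

Taking $b=0$ in (17) gives $\dim_HK=\delta$. Then (17) gives $\Delta_b(K)=a_0$ for all $b<1$, and (15) completes the proof. ∎

For example, take $\delta=1/2$ and $a=1/6$. On a self-similar Cantor set of dimension $1/2$, the least box dimension is the classical value $4/3$. On the set $K$, which has the same Hausdorff dimension, it is $3/2$.

## 7 Concluding remarks

The two main assertions of [2] can now be put in exact form. The critical order and the Hölder exponent of a continuous function agree on a residual set. Apart from the inequality $\alpha_f\le h_f$ and the regularity of each function separately, this is the only relation between them. By the last clause of Theorem 1, the formula $D_f=\max(1,2-\alpha_f)$ forces no further agreement.

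A constant critical order $\alpha\in(0,1)$ is compatible with every upper semicontinuous local box dimension between $1$ and $2-\alpha$. By Theorem 3, the lower bound $2-\alpha$ for the box dimension is recovered as soon as $h_f=\alpha$ on a set of Hausdorff dimension one.

One question is left open. Theorem 2 prescribes only an upper bound for $h_f$, while Theorem 1 prescribes $h_f$ exactly but with the largest possible $D_f$. We have not characterized the triples $(\alpha_f,h_f,D_f)$ with all three entries exact.
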